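\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title{One-Shot Federated PCA under Differential Privacy:\\ Minimax Rates and a Sharp Local Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study principal subspace estimation in the spiked covariance model when each client sends one private message to a server. Li, Cai, Xia and Zhang showed that the minimax risk is, up to logarithms, a scaled harmonic mean of the local risks, provided every client can produce an informative private estimate on its own. We remove this condition. Our bounds cover heterogeneous sample sizes and budgets, every rank $r\le p/2$ and every signal-to-noise ratio $\lambda\le p$, under worst-case privacy.

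The harmonic-mean formula turns out to be one of several regimes. The information in a client's message jumps, by a factor as large as $p$, when its sample size crosses $\max(r,p/\lambda^2)$, and we locate the jump up to a factor $1\pm\eta$ for any fixed $\eta>0$. Above it there is an intermediate regime in which the risk scales as $\eps^{-4}$. Under R\'enyi privacy the bounds match up to constants for $\lambda\ge1$ and up to a polylogarithmic factor for $\lambda<1$. Under $(\eps,\delta)$-privacy there is a further power of $\log(1/\delta)$.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) is often needed for data held by many institutions that cannot pool their records. In the simplest federated design, each institution releases one differentially private summary and a server combines them. This design is most attractive when clients are numerous and individually too small to solve the problem.

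Li, Cai, Xia and Zhang \cite{LCXZ} analyzed it under the spiked covariance model. Their upper bound requires every local private estimator to be informative, and they left the case of small clients open. This paper treats clients of all sizes. It shows that the value of a client depends sharply on whether its own \emph{non-private} PCA can see the spikes.

\subsection{Problem formulation}

Client $j\in[m]$ holds $n_j\ge1$ independent records from $N(0,\Sigma)$, independently of the other clients. As in \cite{LCXZ}, the rank, the noise variance and the signal level are known. We normalize the noise variance to one and take $\Sigma$ in
\[
\Theta=\{U\Lambda U^\top+I_p:\ U^\top U=I_r,\ \Lambda={\rm diag}(\lambda_1,\dots,\lambda_r),\ \lambda\le\lambda_a\le K\lambda\},
\]
where $K\ge40$ is fixed. The target is $P=UU^\top$, and $u_a$ denotes the $a$th column of $U$. Throughout,
\[
2r\le p,\qquad 0<\lambda\le p,\qquad 0<\eps_j\le1 .
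\]

In a \emph{one-shot protocol}, client $j$ sends a message $T_j\sim Q_j(\cdot\mid X^{(j)})$, independently across clients, and the server outputs a rank-$r$ projector $\hat P$. Public randomness is allowed, with privacy required for each of its values. Two data sets are neighbors if they differ in one record, which may be \emph{arbitrary}. We use two notions of privacy, each required for all neighbors $X,X'$:
\begin{itemize}
\item $(\eps,\delta)$-DP: $Q(A\mid X)\le e^\eps Q(A\mid X')+\delta$ for all events $A$.
\item $\eps$-R\'enyi privacy: the R\'enyi divergence of order $1+8/\eps$ between $Q(\cdot\mid X)$ and $Q(\cdot\mid X')$ is at most $\eps$.
\end{itemize}
The second is implied by $(\eps,0)$-DP, and it implies $(\eps\log(e/\delta),\delta)$-DP for every $\delta\in(0,1)$ \cite{Mir}. Let $\mathcal R$ be the infimum of $\sup_{\Sigma\in\Theta}\E\fro{\hat P-P}^2$ over private one-shot protocols.

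We fix $\eta\in(0,1/2]$. Constants $c,C$ and the relations $\lesssim,\asymp$ depend only on $\eta$ and $K$. We write $\|\cdot\|$ for the operator norm and $s_k(\cdot)$ for the $k$th singular value.

\subsection{Main contribution}

Put
\[
\kappa=\frac{\lambda^2}{1+\lambda},\qquad n_*=r\vee\frac p{\lambda^2},\qquad \I_\circ(n,\eps)=n\kappa\wedge\frac{n^2\eps^2\kappa}{pr}.
\]
The harmonic-mean rate of \cite{LCXZ} is $r\wedge pr/\sum_j\I_\circ(n_j,\eps_j)$. We show that $\I_\circ$ must be replaced by
\begin{align*}
\I_-(n,\eps)&=n\kappa\wedge\frac{n^2\eps^2\lambda^2}{(p+r\lambda)^2}&&\text{below }n_*,\\
\I_+(n,\eps)&=n\kappa\wedge\frac{n^2\eps^2\kappa}{pr}\Big[1\wedge\frac{n\kappa}{p}\Big(1+\frac{n\eps^2}r\Big)\Big]&&\text{above }n_* .
\end{align*}
If no $n_j$ lies in $[(1-\eta)n_*,(1+\eta)n_*)$, Theorems~\ref{up} and~\ref{low} give, under R\'enyi privacy,
\begin{equation}\label{main}
\mathcal R\asymp r\wedge\frac{pr}{\sum_{j:n_j<n_*}\I_-(n_j,\eps_j)+\sum_{j:n_j>n_*}\I_+(n_j,\eps_j)} .
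\end{equation}
This holds up to constants when $\lambda\ge1$. When $\lambda<1$, the upper bound loses a factor $\log^4(ep/\lambda)$ in the privacy term of the clients above $n_*$, and nowhere else. Four consequences follow.

\emph{The harmonic mean holds much more widely than was known.} It suffices that $n_j\ge(1+\eta)n_*$ and $n_j\kappa(1+n_j\eps_j^2/r)\gtrsim p$, however small $\eps_j$ is. The hypothesis of \cite[Theorem 1]{LCXZ} implies these conditions and also demands $n_j\eps_j\sqrt\kappa\gtrsim p\sqrt r$.

\emph{The transition is sharp.} The value $p/\lambda^2$ is the spectral threshold of Baik, Ben Arous and P\'ech\'e \cite{BBP} for the local sample. Take $r=\lambda=\eps_j=1$. Then $\mathcal R\asymp1\wedge p/m$ if all $n_j=0.99p$, and $\mathcal R\asymp1/m$ if all $n_j=1.01p$.

\emph{There are two intermediate regimes.} Consider $m$ identical clients with $(1+\eta)n_*\le n\le p/\lambda$. If $n\eps^2\le r$, the harmonic-mean formula is too small by the factor $p/(n\lambda)$. If $r\le n\eps^2\le rp/(n\lambda)$, then
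\[
\mathcal R\asymp r\wedge\frac{p^3r^3}{m\lambda^2n^4\eps^4}.
\]

\emph{Non-interactive local privacy is settled.} For $n_j\equiv1$ and $\eps_j\equiv\eps$ we get $\mathcal R\asymp r\wedge pr(p+r\lambda)^2/(m\eps^2\lambda^2)$ for all $r$ and $\lambda$. (If $n_*\le2$, then $\I_+(1,\eps)\asymp\I_-(1,\eps)$.) At $r=\lambda=1$ this is $1\wedge p^3/(m\eps^2)$, whereas \cite{LCXZ} suggested $p^2/(m\eps^2)$.

\subsection{Related work}

Central private PCA in this model is studied in \cite{LKJO,CXZ,DS}. The privacy guarantees of \cite{CXZ,LCXZ} hold with high probability and for replacement by an independent copy. Cen, Wang and Cho \cite{CWC} obtain a harmonic-mean bound with worst-case privacy for tensor factor models, using blockwise projectors and a private stability test. Their bound is optimal up to logarithms for strong factors and fixed ranks. Wang and Xu \cite{WX} treat non-interactive local privacy for bounded data. Without privacy, \cite{few} shows that divide-and-conquer PCA loses efficiency when the local signal is weak, partly because of the local phase transition. That result concerns one algorithm, while our lower bound covers every one-shot private protocol.

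We use several existing ideas. Combining the van Trees inequality \cite{GL} with a privacy bound on scores comes from \cite{CCV,LCXZ}. Averaging over blocks goes back to \cite{NRS}. Lipschitz extension is a standard privacy tool \cite{RS}, and Lemma~\ref{ext} is a local version of the minimax argument behind Kirszbraun's theorem. Stability of strongly convex matrix programs is used for privacy in \cite{Chen}, and the Fantope is used for PCA in \cite{VCLR}. Releasing a Gaussian vector with data-dependent covariance appears in \cite{BBDS}. The resolvent criterion for outlying eigenvalues is standard \cite{BN}.

\subsection{Organization of the paper}

Section~\ref{s2} gives the protocol and the upper bound, Section~\ref{s3} the lower bound, and Section~\ref{s4} what remains open. Proofs are in Appendix~\ref{A} and technical lemmas in Appendix~\ref{B}.

\section{Optimal Federated PCA by Stabilized Projectors}\label{s2}

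Consider one client and drop the index $j$. Let $C_1$ be a large constant and $c_0$ a small one. The client is \emph{spectral} if $n\ge(1+\eta)n_*$ and one of the following holds, which also defines a block size $n_0$:
\begin{itemize}
\item[(a)] $r\lambda>C_1p$, with $n_0=n\wedge2r$;
\item[(b)] $r\lambda\le C_1p$ and $r\le c_0(n_0\wedge p)$, with $n_0=n\wedge\lceil2p/\kappa\rceil$.
\end{itemize}
All other clients are \emph{linear}. Put
\[
q=1\wedge\frac{n\kappa}p,\qquad \cF=\{F:0\preceq F\preceq I_p,\ \tr F\le r\},\qquad L=\begin{cases}1,&\lambda\ge1,\\ \log^4(ep/\lambda),&\lambda<1.\end{cases}
\]
A random symmetric matrix $M$ \emph{has gap} $g$ if $\E M=\sum_aF_au_au_a^\top+F_0(I-P)$ with $F_a-F_0\ge g$ for all $a\in[r]$.

\begin{proposition}\label{stab}
For a spectral client there is a Borel map $f:\R^{p\times n}\to\cF$, not depending on $\Sigma$, such that:
\begin{enumerate}
\item[(i)] $\fro{f(X)-f(X')}^2\le\Delta^2:=CLqpr/(n^2\kappa)$ for all neighbors $X,X'$;
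\item[(ii)] for every $\Sigma\in\Theta$, $f$ has gap $cq$ and $\E\fro{f-\E f}^2\le Cqpr/(n\kappa)$;
\item[(iii)] if $q\le1/4$, then $f^2$ has gap $cq$ and $\|\E f^2\|\le Cq$.
\end{enumerate}
\end{proposition}

The map $f$ is a stable version of the local PCA projector. It need not be close to $P$, since $q$ may be small.

\paragraph{Algorithm 1.} Let $\Gamma$ be standard Gaussian on the symmetric matrices with the Frobenius inner product, and let $\xi,\zeta\sim N(0,I_p)$, all independent. Each client has a weight $\I$ and sends a matrix $M$.
\begin{enumerate}
\item A linear client sets $B=p+r\lambda$ and $\bar X_i=X_i/\|X_i\|$ (zero if $X_i=0$), and uses
\[
\I=\frac{n\kappa p}B\wedge\frac{n^2\eps^2\lambda^2}{B^2},\qquad\omega=\frac{\I B}{n\lambda},\qquad M=\omega\Big(\sum_i\bar X_i\bar X_i^\top+\frac5\eps\Gamma\Big).
\]
\item A spectral client with $q>1/4$ or $n\eps^2\le r$ uses
\[
\I=qn\kappa\wedge\frac{q^2\eps^2}{\Delta^2},\qquad M=\frac\I q\Big(f+\frac{3\Delta}\eps\Gamma\Big).
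\]
\item Any other spectral client sets $\rho=\eps^2/(144\Delta^2)$ and $\omega=q\rho/(1+q\rho)$, and uses
\[
\I=\omega q\rho,\qquad T=\sqrt\rho\,f\xi+\zeta,\qquad M=\omega TT^\top .
\]
\end{enumerate}
The server outputs the projector $\hat P$ onto the top $r$ eigenvectors of $\sum_jM_j$.

\begin{lemma}\label{priv}
The message of client $j$ is $\eps_j$-R\'enyi private. If $\eps_j$ is replaced by $\eps_j/\log(e/\delta_j)$, it is $(\eps_j,\delta_j)$-DP.
\end{lemma}

For messages of types 1 and 2, the usual Gaussian calibration shows that $\eps_j/\sqrt{\log(e/\delta_j)}$ suffices.

\begin{theorem}\label{up}
For all $m$, $n_j$ and $\eps_j$, Algorithm 1 satisfies
\[
\sup_{\Sigma\in\Theta}\E\fro{\hat P-P}^2\le C\bigg(r\wedge\frac{pr}{\sum_{n_j<(1+\eta)n_*}\I_-(n_j,\eps_j)+\sum_{n_j\ge(1+\eta)n_*}\I_+(n_j,\eps_j/\sqrt L)}\bigg).
\]
\end{theorem}

Each message is rotation equivariant, so its mean has the eigenspaces of $\Sigma$ even when the message itself is mostly noise. No bias accumulates as $m$ grows. The third message type is responsible for the $\eps^{-4}$ regime, since it spends the whole budget on one random direction of the local subspace.

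\section{Minimax Lower Bound}\label{s3}

\begin{theorem}\label{low}
Suppose each message $T_j$ is either $\eps_j$-R\'enyi private or $(\eps_j,\delta_j)$-DP with $\delta_j\le(\eps_j/p)^6$. Then every one-shot protocol satisfies
\[
\sup_{\Sigma\in\Theta}\E\fro{\hat P-P}^2\ge c\bigg(r\wedge\frac{pr}{\sum_{n_j<(1-\eta)n_*}\I_-(n_j,\eps_j)+\sum_{n_j\ge(1-\eta)n_*}\I_+(n_j,\eps_j)}\bigg).
\]
\end{theorem}

A bound on Fisher information at a fixed $U$ cannot give this result, because a mechanism could be tuned to that $U$. We therefore average over a Gaussian prior on the spikes. The law of a message is even in each spike, so the Gaussian Poincar\'e inequality controls its score through its second derivative. This yields $\I_+$. Below the threshold, even the full local sample says little about the latent factors, and this yields $\I_-$.

\section{Discussions}\label{s4}

The ideal statement is \eqref{main} up to constants for all parameters, and our results fall short of it in four ways. The factor $L$ remains for $\lambda<1$ above the threshold. Powers of $\log(1/\delta)$ remain under $(\eps,\delta)$-DP. Inside the window $(1\pm\eta)n_*$ the two bounds can differ. Finally, we assume $\lambda\le p$, which includes pervasive factors but which \cite{LCXZ} does not need under its weaker notion of privacy. Some restriction on $\lambda$ is necessary for \eqref{main}: for $m=n=r=1$ its right side vanishes as $\lambda\to\infty$, while a single record cannot be recovered privately.

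Linear messages are immediate to compute, and for $\lambda<1$ the map $f$ is obtained by convex programming. For $\lambda\ge1$ we do not know how to evaluate $f$ in polynomial time.

\appendix
\section{Proofs}\label{A}

We use Gaussian concentration, the Gaussian Poincar\'e and Efron--Stein inequalities, and two standard facts (see \cite{Ver}).
\begin{itemize}
\item[(F1)] For a $k\times l$ standard Gaussian matrix with $k\ge l$, each of the bounds $s_1\le\sqrt k+\sqrt l+t$ and $s_l\ge\sqrt k-\sqrt l-t$ fails with probability at most $e^{-t^2/2}$.
\item[(F2)] For independent $y_i\in\R^d$ with bounded sub-Gaussian norms and real weights $\omega_i$, Bernstein's inequality and a net give
$\E\|\sum_i\omega_i(y_iy_i^\top-\E y_iy_i^\top)\|^2\lesssim d\sum_i\omega_i^2+d^2\max_i\omega_i^2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{up}}

\paragraph{The weights.} For type 2, $\I\asymp q\,\I_\circ(n,\eps/\sqrt L)$. For a spectral client, $q\le1/4$ forces $\lambda\ge1$ and $n\le p/2$. So for type 3 we have $\rho\asymp n\eps^2/r$ and $\I\asymp q\rho\wedge(q\rho)^2$. In both cases $\I\asymp\I_+(n,\eps/\sqrt L)$.

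For type 1, $\I\asymp\I_-$. Indeed, either $B\asymp p$, or $r\lambda>C_1p$ and $n<2r$, in which case the second term determines both minima. If a linear client has $n\ge(1+\eta)n_*$, then $B\asymp p$ and $r>c_0\min(n,p/\kappa,p)$. The bracket in $\I_+$ is then $\lesssim r(1+\lambda)/p$, so $\I_+\lesssim\I_-$.

It remains to bound the risk by $Cpr/\I_{\rm tot}$, where $\I_{\rm tot}=\sum_j\I_j$. We may assume $\I_{\rm tot}\ge p$, since the loss is at most $2r$.

\paragraph{The means.} Each $M_j$ has gap $c\I_j$. For types 2 and 3 this follows from Proposition~\ref{stab}. For type 1, the form of the mean follows from symmetry. Let $x_a,x_b$ be the coordinates of a record along $u_a$ and along a noise direction. Integration by parts along the rotation in their plane, followed by Cauchy--Schwarz, gives
\[
\E\frac{x_a^2-x_b^2}{\|x\|^2}=\frac{\lambda_a}{1+\lambda_a}\E\frac{x_a^2x_b^2}{\|x\|^2}\ge\frac{\lambda_a}{1+\lambda_a}\frac{(\E x_a^2x_b^2)^2}{\E x_a^2x_b^2\|x\|^2}\ge\frac{\lambda_a}{3\tr\Sigma}\gtrsim\frac\lambda B .
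\]
Let $N=\sum_j(M_j-\E M_j)$, and let $\|N\|_{(2r)}$ be the $\ell_2$ norm of its $2r$ largest singular values. By the definition of $\hat P$,
\[
c\,\I_{\rm tot}\fro{\hat P-P}^2\le\Big\langle\sum_j\E M_j,\,P-\hat P\Big\rangle\le\ip N{\hat P-P}\le\|N\|_{(2r)}\fro{\hat P-P}.
\]
So it suffices to show $\E\|N\|_{(2r)}^2\lesssim pr\I_{\rm tot}$. We split $N$ into parts and use $\|\cdot\|_{(2r)}\le\fro\cdot\wedge\sqrt{2r}\|\cdot\|$.

\paragraph{The fluctuations.} The coefficient of $\Gamma_j$ has square $\lesssim\I_j$. These terms therefore sum to a matrix with mean squared operator norm $\lesssim p\I_{\rm tot}$. The term $(\I/q)f$ of a type 2 message has Frobenius variance $\lesssim pr\I$, by Proposition~\ref{stab}(ii).

For type 1 we have $n\omega^2\le\I pB/(1+\lambda)\le p^2\I$ and $\omega\le p$. Let $\bar X^\perp=(I-P)\bar X$. The vector $\sqrt p\bar X^\perp$ has a uniform direction in dimension $p-r\ge p/2$ and length at most $\sqrt p$, so it is sub-Gaussian. By (F2), the centered terms $\omega\bar X^\perp\bar X^{\perp\top}$ contribute $\lesssim p\I_{\rm tot}+p^2$ in mean squared operator norm. For the remainder,
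\[
\E\fro{\bar X\bar X^\top-\bar X^\perp\bar X^{\perp\top}}^2\le2\E\|U^\top\bar X\|^2\le2\Big(1\wedge\frac{(1+K\lambda)r}p\Big)\lesssim\frac{r(1+\lambda)}B .
\]
Multiplying by $n\omega^2$ gives Frobenius variance $\lesssim pr\I$.

For type 3 put $y=f\xi$, and note $\omega\le1$, $\omega^2\le\I$ and $\rho r\lesssim n\lesssim pq$. By (F2), the terms $\omega\zeta\zeta^\top$ contribute $\lesssim p\I_{\rm tot}$ in mean squared operator norm. The term $\omega\rho yy^\top$ has Frobenius variance at most $3\omega^2\rho^2r^2\lesssim pr\I$. Given the $y_j$, the cross term $\sum_j\omega_j\sqrt{\rho_j}y_j\zeta_j^\top$ is distributed as $S^{1/2}Z$, where $S=\sum_j\omega_j^2\rho_jy_jy_j^\top$ and $Z$ is a $p\times p$ standard Gaussian matrix. Proposition~\ref{stab}(iii) gives $\|\E S\|\lesssim\I_{\rm tot}$, and the preceding variance bound gives $\E\fro{S-\E S}^2\lesssim pr\I_{\rm tot}$. Hence
\[
\E\|S^{1/2}Z\|_{(2r)}^2\lesssim p\,\E\sum_{k\le2r}s_k(S)\lesssim p\big(r\I_{\rm tot}+r\sqrt{p\I_{\rm tot}}\big)\lesssim pr\I_{\rm tot}.\tag*{$\square$}
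\]

\subsection{Proof of Lemma~\ref{priv}}

Let $\alpha=1+8/\eps\le9/\eps$. Adding Gaussian noise of scale $v$ to a statistic of sensitivity $d$ gives divergence at most $\alpha d^2/(2v^2)$. This handles type 1, where $d=\sqrt2$, and type 2. For type 3, revealing $\xi$ can only increase the divergence $D_\alpha$. Since $\alpha(\alpha-1)\rho\Delta^2\le1/2$,
\[
e^{(\alpha-1)D_\alpha}\le\E\exp\big\{\tfrac12\alpha(\alpha-1)\rho\|(f(X)-f(X'))\xi\|^2\big\}\le e^{\alpha(\alpha-1)\rho\Delta^2}.
\]
Thus $D_\alpha\le\eps$. The second claim is the conversion quoted in Section 1.1. \hfill$\square$

\subsection{Proof of Proposition~\ref{stab}}

The value of $q$ is the same for $n_0$ as for $n$. Averaging over $\lfloor n/n_0\rfloor$ disjoint blocks preserves the mean, and divides both the sensitivity and the variance by the number of blocks. If $q\le1/4$ there is only one block. So assume $n=n_0$. Then $n\ge(1+\eta)n_*$, and $n\wedge p$ is as large as we wish by the choice of $C_1$ and $c_0$. Also $n\le5p$ if $\lambda\ge1$, while $p\le n\le5p/\lambda^2$ and $q\ge1/2$ if $\lambda<1$. The constants in Steps 1--3 do not depend on $C_1$ or $c_0$, once these are large and small enough.

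Our maps satisfy $f(OX)=Of(X)O^\top$ for orthogonal $O$. Hence $\E f$ and $\E f^2$ have the required diagonal form, with $F_0\le2r/p$. In case (b) this gives $F_0\le4c_0q$, so there it suffices to prove $F_a\ge cq$.

\paragraph{Step 1: the sample spectrum.} In an eigenbasis of $\Sigma$, $X$ has row blocks $(I+\Lambda)^{1/2}G$ and $Z$. Here $G\in\R^{r\times n}$ and $Z\in\R^{p'\times n}$ are standard Gaussian, and $p'=p-r$. Let $z_a=(\sqrt n+\sqrt{p'})^2+a\sqrt{np'}$ and $z=z_a$, with $a$ from Lemma~\ref{edge} for a small constant $\eta'$. We claim that, with probability at least $0.97$,
\begin{equation}\label{gap}
s_{r+1}^2(X)\le\|Z\|^2\le z,\qquad s_r^2(X)\ge z+c_2n\lambda,
\end{equation}
and, for every unit vector $y$,
\begin{equation}\label{ovl}
\|X^\top y\|^2\ge z+c_2n\lambda/2\quad\Longrightarrow\quad\|U^\top y\|^2\ge cq .
\end{equation}

The first part of \eqref{gap} follows from interlacing and Lemma~\ref{edge}. Let $V_G$ be an orthonormal basis of the row space of $G$. By (F1) with $t=4$ and $n\ge(1+\eta)r$,
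\[
s_r^2(X)\ge(1+\lambda)s_r^2(G)+s_r^2(ZV_G)\ge z+cn\lambda-C\sqrt{np}.
\]
This proves \eqref{gap} when $n\lambda\ge C'\sqrt{np}$ for a large constant $C'$, which includes case (a).

Otherwise we are in case (b), and it suffices to show $s_r^2(X)>z_{2a}$. Let $R=(z_{2a}I-Z^\top Z)^{-1}$, $\lambda_0=\sqrt{p/n}$ and $\mu_0=\lambda_0\wedge1$. Lemma~\ref{edge}, together with the $(n-p')_+$ zero eigenvalues of $Z^\top Z$, gives
\[
\tr R\ge\frac{1-C\eta'\mu_0}{1+\lambda_0},\qquad\|R\|\le\frac1{a\sqrt{np'}},\qquad\fro R^2\le\frac C{a^2(n+p)} .
\]
By (F2) and Markov's inequality, with probability $0.99$,
\[
\|GRG^\top-(\tr R)I_r\|\le\frac Ca\sqrt{\frac r{n+p}}\le\frac{C\sqrt{c_0}}a\,\frac{\mu_0}{1+\lambda_0}.
\]
Since $\lambda\ge(1+\eta/3)\lambda_0$, we have $(1+\lambda)/(1+\lambda_0)\ge1+\eta\mu_0/6$. Choosing $\eta'$ and then $c_0$ small gives $(1+\lambda)GRG^\top\succ I_r$. By congruence, $Z^\top Z+(1+\lambda)G^\top G-z_{2a}I$ has $r$ positive eigenvalues, and \eqref{gap} follows.

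For \eqref{ovl}, (F1) and $\sqrt{np}\le n\lambda$ give $\|(I+\Lambda)^{1/2}G\|^2\le n+Cn\lambda$ and $\|GZ^\top\|\le\|G\|\|ZV_G\|\lesssim\sqrt{np}$. With $\alpha=\|U^\top y\|$ and $z\ge n$,
\[
\|X^\top y\|^2\le z+C\alpha^2n\lambda+C\alpha\sqrt{(1+\lambda)np},
\]
which yields \eqref{ovl}.

Write $\tilde U$ and $V$ for the top $r$ left and right singular vectors of $X$, and put $\tilde P=\tilde U\tilde U^\top$. The law of $X$ is invariant under right rotations, so the range of $V$ is uniformly distributed.

\paragraph{Step 2: a H\"older bound for $\lambda\ge1$.} Let $V_D$ be the rows of $V$ indexed by $D$. Let $\cH$ be the set of $X$ satisfying:
\begin{itemize}
\item[(H1)] $s_{r+1}^2(X)\le z$, $s_r^2(X)\ge z+c_2n\lambda$ and $\|X^\top X-zI\|\le Cn\lambda$;
\item[(H2)] $\|V_D\|^2\le1-c_1$ whenever $|D|\le c_1n$;
\item[(H3)] $\sum_i(\|V_i\|^2-Ar/n)_+\le100/A$, where $A$ is a large constant.
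\end{itemize}
(H1) follows from Step 1 and (F1). For (H2), represent the range of $V$ as the row space of a Gaussian $G'\in\R^{r\times n}$. Then $1-\|V_D\|^2\ge s_r^2(G'_{D^c})/\|G'\|^2$, and (F1) with $t=c\sqrt n$ survives a union bound over $D$ if $c_1$ is small. For (H3), $\|V_i\|^2$ is a beta variable with mean $r/n$ and variance at most $2r/n^2$. The inequality $(x-b)_+\le x^2/(4b)$ bounds the mean of the sum by $1/A$. So $X\in\cH$ and the conclusions of Step 1 hold together with probability at least $0.95$.

Let $X,X'\in\cH$ differ in the columns $D$, with $|D|\le c_1n$. Write $V=V_0+V_1$ with $V_1$ supported on the rows $D$ and $V_0$ on the others, and likewise for $V'$. Put $\ell=\fro{V_1}^2+\fro{V_1'}^2$ and $H=X^\top X-(z+c_2n\lambda/2)I$. Since $V$ consists of eigenvectors of $H$ and $V_1^\top V=V_1^\top V_1$,
\[
\tr H_+-3\|H\|\fro{V_1}^2\le\tr V_0^\top HV_0=\tr V_0^\top H'V_0\le\tr H_+'-\tfrac12c_2n\lambda\fro{(I-V'V'^\top)V_0}^2 .
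\]
Here $H_+$ is the positive part of $H$. Adding the same inequality with the roles exchanged gives $\fro{(I-V'V'^\top)V_0}^2\lesssim\ell$. Since $XV_0=X'V_0$, it follows that $\fro{(I-\tilde P')XV_0}^2\lesssim z\ell$. Moreover,
\[
XV_0=\tilde U\,{\rm diag}(s_1,\dots,s_r)\,V_0^\top V_0-X(I-VV^\top)V_1 .
\]
The last term has squared Frobenius norm at most $z\ell$, and $V_0^\top V_0\succeq c_1I$ by (H2). With $\gamma=p/(p+n\lambda)$, (H3) now gives
\begin{equation}\label{hold}
\fro{\tilde P-\tilde P'}^2=2\fro{(I-\tilde P')\tilde U}^2\lesssim\frac{z\ell}{s_r^2}\lesssim\gamma\Big(\frac{Ar}n|D|+\frac1A\Big).
\end{equation}

\paragraph{Step 3: the map for $\lambda\ge1$.} Apply Lemma~\ref{ext} to $\phi=\tilde P$ with $k=\lfloor c_1n/7\rfloor$, $\Delta_0^2=C\gamma Ar/n$ and $e^2=C\gamma/A$. Choose $A$ so large that $e$ is small and $e^2\le k\Delta_0^2$. The resulting $f$ is equivariant and semialgebraic, hence Borel. Since $\lambda\le p$, we have $\gamma n\ge1/2$, so its squared sensitivity is $\lesssim\gamma r/n\lesssim qpr/(n^2\kappa)$. This proves (i). The variance bound in (ii) follows from the Efron--Stein inequality.

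On the good event of Step 2, $\fro{f-\tilde P}\le e$. In case (a), $u_a^\top\tilde Pu_a\ge1-\|Z\|^2/s_r^2\ge1-C/C_1$ there. So $F_a\ge0.9$, and the trace constraint gives $F_0\le0.1$.

In case (b), let $P_X$ project onto the column span of $X$. By equivariance, $f$ commutes with $P_X$ and is a scalar on its kernel. On the good event this scalar is at most $e$. So the top $r$-dimensional eigenspace of $f$ lies in the span of $X$, and each unit vector $y$ in it has $y^\top\tilde Py\ge1-2e$. By (H1),
\[
\|X^\top y\|^2\ge z+(1-2e)c_2n\lambda-2eCn\lambda\ge z+c_2n\lambda/2 .
\]
By \eqref{ovl}, all principal angles between this eigenspace and the range of $U$ have squared cosine at least $cq$. Hence $u_a^\top fu_a\ge u_a^\top f^2u_a\ge cq$ on the good event. Since $f\succeq0$ always, both gap claims follow.

If $q\le1/4$, then $n\le p/2$ and $f^2\preceq P_X+(2r/p)I$. Let $g$ be the $a$th row of $G$. Then
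\[
u_a^\top P_Xu_a\le(1+\lambda_a)\,g^\top(gg^\top+Z^\top Z)^{-1}g ,
\]
whose mean is $(1+\lambda_a)n/(p'+1)\lesssim q$ by exchangeability of rows. In the noise directions $\E P_X$ is at most $n/p'\lesssim q$. This proves (iii).

\paragraph{Step 4: the map for $\lambda<1$.} Let $l=\log(en)$ and $\mu=c_2n\lambda/\log(2p)$. Let $x_i$ be $X_i$ clipped to norm $\sqrt{Cpl}$, and define
\[
f(X)=\mathop{\rm argmax}_{F\in\cF,\ \tr F=r}\ \sum_i\big(x_i^\top Fx_i\wedge Crl\big)-\mu\tr(F\log F).
\]
The objective is strictly concave and its maximizer is positive definite. Each summand is $Cl\sqrt{pr}$-Lipschitz as a function of $F^{1/2}$ in Frobenius norm. For neighbors with maximizers $F,F'$, adding the two optimality inequalities gives
\[
4\mu\fro{F^{1/2}-F'^{1/2}}^2\le\mu\ip{F-F'}{\log F-\log F'}\le Cl\sqrt{pr}\,\fro{F^{1/2}-F'^{1/2}} .
\]
The first inequality is $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, applied in the two eigenbases. As $\fro{F-F'}\le2\fro{F^{1/2}-F'^{1/2}}$, (i) follows. The variance is at most $r\lesssim qpr/(n\kappa)$.

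Without clipping and truncation, the maximizer $F^*$ has the eigenvectors of $XX^\top$ and eigenvalues $1\wedge e^{(s_k^2-\theta)/\mu}$ for some $\theta$. These are positive and sum to $r$, so the $r$th is below $1$. Under \eqref{gap}, the later ones are then at most $1/(2p)$, and the $r$th is at least $1/2$. Thus $\tilde P/2\preceq F^*\preceq\tilde P+I/(2p)$.

With probability $0.99$, all $i$ satisfy $\|X_i\|^2\lesssim pl$ and $\|V_i\|^2\lesssim rl/n$. Since $s_1^2\lesssim n$ on the event of Step 1, we get $X_i^\top F^*X_i\le s_1^2\|V_i\|^2+\|X_i\|^2/(2p)\lesssim rl$. So for large $C$ neither clipping nor truncation is active at $F^*$, and $f=F^*$. Now \eqref{ovl} gives $F_a\ge cq$. \hfill$\square$

\subsection{Proof of Theorem~\ref{low}}

\paragraph{Step 1: reduction to average Fisher information.} Let $\Sigma_W=I+\tau WW^\top$ with $W\in\R^{p\times r}$. For $p$ larger than an absolute constant, take $\tau=\lambda/(\sqrt p-\sqrt r-4)^2$. Let $\chi(W)\in[0,1]$ be a Lipschitz cutoff, equal to $1$ if all singular values of $W$ are within $\sqrt r+3$ of $\sqrt p$, and to $0$ if one is farther than $\sqrt r+4$. For bounded $p$, take $\tau=\lambda$ and a fixed cutoff supported on singular values in $[1,2]$. In both cases $\tau\asymp\lambda/p\le1$, and $\Sigma_W\in\Theta$ on the support of $\chi$, because $K\ge40$. Let the prior $\pi$ be proportional to $\chi^2$ times the standard Gaussian density. By (F1), $\pi$ is at most a constant times that density, and its Fisher information is $\lesssim pr$.

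Condition on the public randomness. Replace $\hat P$ by its conditional expectations given increasingly fine finite partitions of the message spaces. Coarsening preserves privacy, and the Bayes risks converge by martingale convergence. We may therefore assume that the messages are finite-valued and that $\hat P$ is a function of them with trace $r$. All likelihoods are then smooth.

For one client let $p_t(W)=\PP(T=t\mid W)$, $h=\nabla_W\log p_T(W)$ and $J=\E\fro h^2$, with $W$ \emph{standard Gaussian}. Let $P_W$ project onto the range of $W$. The field $(\hat P-P_W)W=\hat PW-W$ has divergence $-r(p-r)$ in $W$. Integrating by parts against the joint density and applying Cauchy--Schwarz gives
\[
r^2(p-r)^2\le Cp\;\E_\pi\fro{\hat P-P_W}^2\Big(pr+\sum_jJ_j\Big).
\]
It thus suffices to prove $J\lesssim r\I_+$ when $n\ge(1-\eta)n_*$, and $J\lesssim r\I_-$ otherwise.

The score of one record is $S=\tau(\Sigma_W^{-1}xx^\top\Sigma_W^{-1}-\Sigma_W^{-1})W$. Gaussian fourth moments and Jensen's inequality give $\E\fro S^2\le2\tau^2p\,\E\tr(W^\top\Sigma_W^{-1}W)\lesssim r\kappa$. Hence
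\begin{equation}\label{J0}
J/r\lesssim n\kappa .
\end{equation}

\paragraph{Step 2: a smoothed score.} Put $b=n\eps^2$ and $\nu=\eta/8$. Write
\[
X=Y+\sqrt\nu N,\qquad Y=\sqrt\tau WG+\sqrt{1-\nu}Z,
\]
with independent standard Gaussian matrices $G,Z,N$. Let $\Xi=\nabla_Y\log\PP(T\mid Y)=\nu^{-1/2}\E[N\mid Y,T]$.

Fix $Y$ and let $a=\E[N_i\mid Y,T]$, where $N_i$ is the $i$th column. Lemma~\ref{dp} with $\phi=\|a\|^2\ip a{N_i}$ gives $\E\|a\|^4\le C\eps(\E\|a\|^4)^{3/4}+C\eps^4$. Therefore
\begin{equation}\label{Xi}
\E[\fro\Xi^4\mid Y]\lesssim b^2,\qquad h=\sqrt\tau\,\E[\Xi G^\top\mid W,T].
\end{equation}
The second identity is the chain rule. Given $Y$, the message is independent of $(W,G)$. So $G$ may be replaced in \eqref{Xi} by $\hat G=\E[G\mid W,Y]$. Given $W$, the columns of $\hat G$ are independent centered Gaussians with covariance of norm at most $1\wedge2\tau\|W\|^2$. Hence $\E\|\hat G\|^2\lesssim(n+r)(1\wedge\lambda)$, and
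\begin{equation}\label{J1}
J/r\lesssim\frac{\kappa b(n+r)}{pr}.
\end{equation}

\paragraph{Step 3: a second-order bound.} Let $w$ be the first column of $W$, let $g\in\R^n$ be the first row of $G$, and put $\beta=(\E\|\Xi g\|^4)^{1/2}$. The first column of $h$ is $h_1=\sqrt\tau\E[\Xi g\mid W,T]$, and $J=r\E\|h_1\|^2$ by symmetry. We claim that
\begin{equation}\label{J2}
J/r\lesssim\tau^2(n\beta+\beta^2),\qquad\beta\lesssim b(n+r)/r .
\end{equation}
For the second bound, $(W,G)\mapsto(WO,O^\top G)$ preserves both the law and $Y$. Averaging over orthogonal $O$ gives $\beta^2\le3r^{-2}\E\fro{\Xi G^\top}^4$, and \eqref{Xi} applies.

For the first bound, let $\xi=Zg$ and $A=\E[\xi\xi^\top-\|g\|^2I\mid W,T]$. Differentiating the Gaussian density of $Y$ twice, and separately integrating by parts once in $Z$, gives
\[
\frac{\nabla_w^2p_T}{p_T}=\frac{\tau}{1-\nu}A,\qquad A=\sqrt{1-\nu}\,\E[\Xi g\,\xi^\top\mid W,T].
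\]
Put $u=\E[\|\Xi g\|^2\mid W,T]$ and $v=\E[\|g\|^2\mid W,T]$. Conditional Cauchy--Schwarz gives
\[
\fro A^4\le u\tr\big(A^2(A+vI)\big)\le u\fro A^2(\fro A+v).
\]
Thus $\fro A^2\le2uv+u^2$, and $\E\fro A^2\le4n\beta+\beta^2$.

The function $p_t$ is even in $w$, so $\nabla_wp_t/\sqrt{p_t}$ is odd and has mean zero in $w$. Apply the Poincar\'e inequality in $w$, sum over $t$, and average over the other columns:
\[
\E\|h_1\|^2\le\E\Big\|\frac{\tau A}{1-\nu}-\frac12h_1h_1^\top\Big\|_{\rm F}^2\lesssim\tau^2(n\beta+\beta^2).
\]
This proves \eqref{J2}.

Suppose $n\ge(1-\eta)n_*$, so that $n\ge r/2$. If $\lambda\ge1$, then \eqref{J0}, \eqref{J1} and \eqref{J2} give $J\lesssim r\I_+$. If $\lambda<1$, then $n\kappa\ge p/4$, and \eqref{J0} and \eqref{J1} suffice.

\paragraph{Step 4: below the threshold, with $r\lambda\le C_3p$.} Here $C_3$ is a large constant and $n<(1-\eta)n_*$. In view of \eqref{J0}, we need $J/r\lesssim\tau^2nb$. If $n\le2r$, this follows from \eqref{J2} and $b\le n$. If $n>2r$ and $r>c_3p$ for a small constant $c_3$, it follows from \eqref{J1}.

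In the remaining case, $n\le(1-\eta)p/\lambda^2$ and $\tau p\le(1+\eta/8)\lambda$. Hence $\tau^2np/(1-\nu)^2\le1-\eta/4$. Reveal the other columns of $W$ and rows of $G$, and subtract their contribution from $Y$. This leaves $Y_1=\sqrt\tau wg^\top+\sqrt{1-\nu}Z$. Given $Y_1$, the pair $(w,g)$ is independent of the revealed variables and of $T$.

If $n\le p$, Lemma~\ref{post} and \eqref{Xi} give
\[
\beta^2\le\E\Big[\fro\Xi^4\sup_{\|a\|=1}\E[\ip ag^4\mid Y_1]\Big]\lesssim b^2 ,
\]
and \eqref{J2} concludes.

If $n>p$, then $\tau p\lesssim1$ and $\E\|Y_1\|^4\lesssim n^2$. In the formula for $h_1$, replace $g$ by $\E[g\mid w,Y_1]=\sqrt\tau Y_1^\top w/(1-\nu+\tau\|w\|^2)$. Lemma~\ref{post}, applied to $Y_1^\top$, gives
\[
\E\|h_1\|^2\lesssim\tau^2\E\|\Xi Y_1^\top w\|^2\lesssim\tau^2b\,\E\Big[\|Y_1\|^2\sup_{\|a\|=1}\E[\ip aw^2\mid Y_1]\Big]\lesssim\tau^2nb .
\]

\paragraph{Step 5: below the threshold, with $r\lambda>C_3p$.} Now $n_*=r>C_3$ and $k:=r-n+1\ge\eta r\ge10$. We need $J\lesssim n^2\eps^2/r$. The score of the sample is the sum of the scores of its records. By the triangle and Jensen inequalities, it suffices to bound by $C\eps^2/r$ the information $J_1$ carried by one record when the factors, signals and noise of the other $n-1$ records are revealed.

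Condition on these variables. After a rotation, $W=(W_1,W_2)$ with $W_1$ fixed and $W_2\in\R^{p\times k}$ standard Gaussian. The message has a private kernel $Q_t(x)$ in the remaining record $x$. Let $p_t(W)$ and $h$ now refer to this kernel. Put $\bar p_t=\E p_t(W)$ and $\mathcal B=\{p_T(W)<\bar p_T/4\}$. Let $\PP'$ be the law under which $T$ is independent of $(W,x)$, with the same marginals.

We first show $\PP(\mathcal B)\lesssim r^{-4}$. Always $\PP(\mathcal B)\le\PP'(\mathcal B)/4$. Under $(\eps,\delta)$-DP, also $\PP'(\mathcal B)\le e\PP(\mathcal B)+\delta$, so $\PP(\mathcal B)\le\delta$. Under R\'enyi privacy, let $o_1,\dots,o_k$ be a uniformly random orthonormal basis of $\R^k$, and put
\[
x_l=\sqrt\tau(W_1g_l+R_lW_2o_l)+z_l ,
\]
with independent standard Gaussian $g_l,z_l$ and $R_l^2\sim\chi_k^2$. Given $W$, each $x_l$ has law $N(0,\Sigma_W)$. Unconditionally, the $x_l$ are independent. Hence $p_t(W)=\E[k^{-1}\sum_lQ_t(x_l)\mid W]$, and the Marcinkiewicz--Zygmund inequality gives
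\[
\E(p_t(W)/\bar p_t-1)^8\lesssim k^{-4}\,\E(Q_t(x)/\bar p_t)^8 .
\]
Averaging with weights $\bar p_t$ and using Lemma~\ref{dp} gives $\PP'(\mathcal B)\lesssim k^{-4}$.

By \eqref{Xi} for a single record, $\E\fro h^4\lesssim r^2\eps^4$. So $\E\fro h^21_{\mathcal B}\lesssim\eps^2/r$.

Next let $\tilde h=h1_{\mathcal B^c}$ and $\phi(x,t)=\E[\ip{\tilde h(W,t)}S\mid x]$. Then $\E\phi=\E\fro{\tilde h}^2$ and $\E'\phi=0$. On $\mathcal B^c$, the law of $(W,T)$ under $\PP'$ is at most four times its law under $\PP$. The dual form of Lemma~\ref{smooth} therefore gives
\[
\E'\phi^2\lesssim r^{-1}\E'\fro{\tilde h}^2\le4J_1/r .
\]
Also $\E[\fro S^8\mid W]\lesssim p^8$, so $\phi$ has $L^4$ norm $\lesssim p^2$ under both laws. Lemma~\ref{dp} yields $J_1\lesssim\eps\sqrt{J_1/r}+\eps^2/r$. Hence $J_1\lesssim\eps^2/r$. \hfill$\square$

\section{Technical Lemmas}\label{B}

\begin{lemma}\label{dp}
Let $\PP$ be the joint law of a record and the message, with the other records fixed or independent of it. Let $\PP'$ be the product of its marginals. Under either privacy condition of Theorem~\ref{low},
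\[
|\E\phi-\E'\phi|\le C\eps\|\phi\|_{L^{4/3}(\PP')}+(\eps/p)^4\big(\|\phi\|_{L^4(\PP)}+\|\phi\|_{L^4(\PP')}\big).
\]
Under R\'enyi privacy, also $\E'(d\PP/d\PP')^8\le C$.
\end{lemma}
\begin{proof}
By convexity, the privacy inequalities hold between $\PP$ and $\PP'$ in both directions. Under R\'enyi privacy, $\ell=d\PP/d\PP'$ has $\E'\ell^{1+8/\eps}\le e^8$ and $\E'\ell^{-8/\eps}\le e^8$. Since $|\ell-1|^4\le C\eps^4(\ell^{1+8/\eps}+\ell^{-8/\eps})$, H\"older's inequality concludes. Under $(\eps,\delta)$-DP, the densities $\varrho,\varrho'$ satisfy
\[
|\varrho-\varrho'|\le(e^\eps-1)\min(\varrho,\varrho')+(\varrho-e^\eps\varrho')_++(\varrho'-e^\eps\varrho)_+ .
\]
The last two terms have mass at most $\delta$ and are dominated by $\varrho$ and $\varrho'$ respectively. Apply H\"older's inequality and $\delta^{3/4}\le(\eps/p)^4$.
\end{proof}

\begin{lemma}\label{ext}
Let $d$ be the Hamming distance on data sets, let $\phi:\cH\to\cF$, and let $k\ge1$ be an integer. Suppose $e^2\le k\Delta_0^2$ and $\fro{\phi(X)-\phi(X')}^2\le\Delta_0^2d(X,X')+e^2$ whenever $d(X,X')\le7k$. For $d(X,\cH)\le k$, let $y(X)$ minimize
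\[
\Phi_X(y)=\sup\big\{\fro{y-\phi(X')}^2-4\Delta_0^2d(X,X'):\ X'\in\cH,\ d(X,X')\le3k\big\}.
\]
Put $f(X)=(1-d(X,\cH)/k)y(X)$ for such $X$, and $f(X)=0$ otherwise. Then $f$ takes values in $\cF$, has sensitivity at most $2\Delta_0+\sqrt r/k$, and satisfies $\fro{f-\phi}\le e$ on $\cH$.
\end{lemma}
\begin{proof}
The function $\Phi_X(y)-\fro y^2$ is convex. So the minimizer is unique and $\Phi_X(y)\ge\Phi_X(y(X))+\fro{y-y(X)}^2$. It lies in the closed convex hull of the admissible values $\phi(X')$. For $X\in\cH$, $\fro{y(X)-\phi(X)}^2\le\Phi_X(y(X))\le\Phi_X(\phi(X))\le e^2$.

Let $X,\tilde X$ be neighbors, both within $k$ of $\cH$. Let $\mathcal C$ be the closed convex hull of the values admissible for either. Its squared diameter is at most $8k\Delta_0^2$. For $y\in\mathcal C$, a point admissible only for $\tilde X$ would contribute at most $-4k\Delta_0^2$ to $\Phi_X(y)$, while the point of $\cH$ nearest to $X$ contributes at least that much. So on $\mathcal C$ both suprema may be taken over the same set, and $|\Phi_X-\Phi_{\tilde X}|\le4\Delta_0^2$ there. Adding the two growth inequalities gives $\fro{y(X)-y(\tilde X)}\le2\Delta_0$. The cutoff adds at most $\sqrt r/k$. If one neighbor is farther than $k$ from $\cH$, then $f$ vanishes at both.
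\end{proof}

\begin{lemma}\label{edge}
For every $\eta'>0$ there are $a\in(0,\eta']$ and $c,C>0$ with the following property. Let $Z$ be a $p\times n$ standard Gaussian matrix, $N=n\wedge p$ and $z_a=(\sqrt n+\sqrt p)^2+a\sqrt{np}$. With probability at least $1-Ce^{-cN}$,
\[
\|Z\|^2\le z_a,\qquad\sum_{k\le N}\frac1{z_{2a}-s_k^2(Z)}\ge(1-\eta')\frac{\sqrt N}{\sqrt n+\sqrt p}.
\]
\end{lemma}
\begin{proof}
Assume $n\le p$. The first bound is (F1). As $n\to\infty$ and $n/p\to y\in[0,1]$, the empirical law of $x_k=(s_k^2-n-p)/\sqrt{np}$ converges to the law $\nu_y$ on $[-2,2]$ with density $\sqrt{4-x^2}/\{2\pi(1+y+\sqrt y\,x)\}$. This is the Marchenko--Pastur theorem for $y>0$ and the theorem of \cite{BY} for $y=0$. One has $\int(2-x)^{-1}d\nu_y=1/(1+\sqrt y)$. Replacing $(2-x)^{-1}$ by $\varphi(x)=\{2+2a-x\wedge(2+a)\}^{-1}$ changes the integral by $O(\sqrt a)$, uniformly in $y$. Fix $a$ small. A subsequence argument gives $\E n^{-1}\sum_k\varphi(x_k)\ge(1-\eta'/2)/(1+\sqrt{n/p})$ for all large $n$ and all $p\ge n$. This average is a $C/(a^2n)$-Lipschitz function of $Z$, so Gaussian concentration concludes.
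\end{proof}

\begin{lemma}\label{post}
Let $Y=\sqrt\tau wg^\top+Z$ with independent standard Gaussian $w\in\R^p$, $g\in\R^n$ and $Z$. If $n\le p$ and $\tau^2np\le1-\eta$, then $\E\sup_{\|x\|=1}\E[\ip xg^4\mid Y]\le C$.
\end{lemma}
\begin{proof}
We may assume $n$ is large. By Jensen's inequality we may also condition on $R=\|g\|$. Take $a$ and $z_a$ from Lemma~\ref{edge} with $\eta'=\eta/30$, and put $s_0=\sqrt{n/p}$. We claim that, outside an event of probability $Ce^{-cn}$,
\begin{equation}\label{ev}
R^2\le2n,\quad\tau R^2\le(1-\eta/3)s_0,\quad\|Y\|^2\le z_a,\quad\sum_{k=2}^n\frac1{z_{2a}-s_k^2(Y)}\ge\frac{(1-2\eta')s_0}{1+s_0}.
\end{equation}
The first two bounds are chi-square tail estimates, which also give $\vartheta:=\sqrt\tau\|w\|R\le(np)^{1/4}$. For the third, condition on $w,g$ and rotate them to the first axes. The Sudakov--Fernique inequality for processes with equal means \cite{Vit} gives, with standard Gaussian $\xi,\xi'$,
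\[
\E\|Y\|\le\E\sup_{\|x\|=\|y\|=1}\big\{\vartheta x_1y_1+\ip\xi x+\ip{\xi'}y\big\}\le\sqrt p+\sqrt n+5 .
\]
The last step uses $\ip\xi x\le|\xi_1|+\big|\|\xi\|-\sqrt p\big|+\sqrt p(1-x_1^2/2)$, its analogue for $\xi'$, and $2\vartheta x_1y_1\le\sqrt px_1^2+\sqrt ny_1^2$. Gaussian concentration gives the third bound. Given $g$, $Y$ is distributed as $Z(I+\tau gg^\top)^{1/2}$, whose singular values dominate those of $Z$. So the fourth bound follows from Lemma~\ref{edge}, as the term $k=1$ there is at most $s_0/(an)$. The exceptional event contributes at most $Cn^2e^{-cn}$ to the expectation.

Given $(Y,R)$, the direction $v=g/R$ has density proportional to $\exp(\theta v^\top Y^\top Yv/2)$ on the sphere, where $\theta=\tau R^2/(1+\tau R^2)$. On \eqref{ev}, $\theta\le\theta_0:=(1-\eta/6)s_0/(1+s_0)$. Work in an eigenbasis of $\theta Y^\top Y$, with eigenvalues $b_1\ge\dots\ge b_n$, and let $\E$ now be the posterior mean. With $\zeta=\theta_0a\sqrt{np}\ge an/3$, \eqref{ev} gives
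\[
\mathcal G:=\sum_{k\ge2}\frac1{b_1-b_k+\zeta}\ge\frac{1-2\eta'}{1-\eta/6}\ge1+c .
\]
Integration by parts along the rotation in the $(1,k)$ plane gives $(b_1-b_k)\E v_1^4v_k^2=\E v_1^4-3\E v_1^2v_k^2$. Add $\zeta\E v_1^4v_k^2\ge0$ to the left side, divide by $b_1-b_k+\zeta$, and sum over $k\ge2$:
\[
\E v_1^4\ge\mathcal G\,\E v_1^4-3\E v_1^2/\zeta .
\]
Since $\E v_1^2\le(\E v_1^4)^{1/2}$, this gives $\E v_1^4\lesssim n^{-2}$. Swapping two coordinates shows $\E v_k^4\le\E v_1^4$. Sign symmetry then gives $\E\ip xv^4\le3\E v_1^4$ for every unit $x$. Multiply by $R^4\le4n^2$.
\end{proof}

\begin{lemma}\label{smooth}
Let $W=(W_1,W_2)\in\R^{p\times r}$, where $W_1$ is fixed and $W_2$ is standard Gaussian with $k\ge10\vee\eta r$ columns. Let $x\mid W\sim N(0,\Sigma_W)$. For every bounded $f$,
\[
\E\fro{\nabla_W\E[f(x)\mid W]}^2\le\frac Cr\,\E f(x)^2 .
\]
\end{lemma}
\begin{proof}
Write $x=\sqrt\tau(W_1g_1+W_2g_2)+z$ and $g=(g_1,g_2)$. Put $f_g(y)=\E_zf(\sqrt\tau(W_1g_1+\|g_2\|y)+z)$. The gradient in the statement equals
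\[
\E_g\big[\nabla f_g(W_2g_2/\|g_2\|)\,g^\top/\|g_2\|\big].
\]
Let $f_{g,d}$ be the Hermite component of $f_g$ of degree $d$, so that $\sum_d\E_g\|f_{g,d}\|_2^2\le\E f^2$. Let $g'$ be an independent copy of $g$, and let $\varrho$ be the cosine of the angle between $g_2$ and $g_2'$. By Mehler's formula, the left side is
\[
\sum_{d\ge1}\E_{g,g'}\big[\mathcal K_d(g,g')\ip{f_{g,d}}{f_{g',d}}\big],\qquad\mathcal K_d(g,g')=d\varrho^{d-1}\frac{\ip g{g'}}{\|g_2\|\|g_2'\|}.
\]
It suffices to bound the operator norm of each kernel by $C/r$. For $d=1$ this norm is $\|\E[gg^\top/\|g_2\|^2]\|\le1/(k-2)$. For $d\ge2$, use $\E\varrho^{2d}=\prod_{i<d}(2i+1)/(2i+k)$. The squared Hilbert--Schmidt norm is
\[
d^2\Big(\E\varrho^{2d}+\frac{r-k}{(k-2)^2}\E\varrho^{2d-2}\Big)\lesssim\frac1{k^2}+\frac r{k^3}\lesssim\frac1{r^2}.\qedhere
\]
\end{proof}

\end{document}
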